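\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[marginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\boxhead}[1]{\medskip\noindent\fbox{#1}\ }
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\BT}{\geq_{BT}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bS}{\mathbf\Sigma^0}
\newcommand{\bP}{\mathbf\Pi^0}
\newcommand{\bD}{\mathbf\Delta^0}
\DeclareMathOperator{\dom}{dom}
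\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Borel Tukey morphisms to the pseudo-intersection number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskey, M\'atrai and Stepr\=ans showed that the inequality $\fr p\leq\fr b$ is witnessed by a Borel Tukey morphism. We determine all Borel triples which admit a Borel morphism to $\fr p$. They are exactly the triples lying above some term of an explicit, strictly decreasing $\omega_1$-sequence, which begins with capturing by partial slaloms. In particular $\fr b$ may be replaced by $\add(\mathcal M)$, by $\fr e$, or by $\min\{\fr b,\fr e\}$, and the last of these is optimal. We also obtain a cofinal $\omega_1$-chain in the Kat\v{e}tov order on analytic filters. Lastly, we answer two questions of the same authors about $\fr t$ and $\fr s$.
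\end{abstract}

\maketitle

\section{Introduction}

Many cardinal invariants of the continuum measure how large a family of reals must be before it fails to have a bound of some kind. For the bounding number $\fr b$, the family is a subset of $\omega^\omega$, and a bound is a function which eventually dominates each member. For the evasion number $\fr e$ of \cite{Bla94}, a bound is a \emph{predictor}: an infinite set $D$ with maps $\pi_k\colon\omega^k\to\omega$ such that each $f$ in the family satisfies $f(k)=\pi_k(f\rest k)$ for almost all $k\in D$. (``Almost all'' means all but finitely many.) For the pseudo-intersection number $\fr p$, the family is a subset of $[\omega]^\omega$ which is \emph{centered}, meaning that its finite subfamilies have infinite intersection. A bound is then an infinite set almost contained in each member.

A proof of an inequality between such cardinals often converts bounds of one kind into bounds of another. This was formalized by Vojt\'a\v{s}; see \cite[Section~4]{Bla10}. A \emph{triple} $\bA=(A_-,A_+,\mathsf A)$ consists of two nonempty sets and a relation between them. For $a\in A_+$ and $y\in A_-$, we write $a\sqsubset y$ and say that $y$ \emph{bounds} $a$ when $y\mathrel{\mathsf A}a$ fails. We will specify triples by giving $\sqsubset$. The \emph{norm} $\|\bA\|$ is the least size of a subset of $A_+$ with no common bound. The triple is \emph{Borel} if $A_\pm$ are Borel subsets of Polish spaces and the relation is Borel.

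\begin{defn}
A \emph{morphism} from $\bA$ to $\bB$ is a pair of maps $\phi\colon B_-\to A_-$ and $\psi\colon A_+\to B_+$ such that
\[\psi(a)\sqsubset y\implies a\sqsubset\phi(y)\;.\]
A \emph{morphism from $\bA$ to $\fr p$} is a pair of maps $\phi\colon[\omega]^\omega\to A_-$ and $\psi\colon A_+\to[\omega]^\omega$ such that $\psi$ has centered range and
\[X\subseteq^*\psi(a)\implies a\sqsubset\phi(X)\;.\]
We write $\bA\BT\bB$, respectively $\bA\BT\fr p$, if both maps can be taken to be Borel.
\end{defn}

A morphism from $\bA$ to $\bB$ shows that $\|\bA\|\geq\|\bB\|$, and likewise for $\fr p$. The study of Borel morphisms began with Blass \cite{Bla96}. Pawlikowski and Rec\l aw \cite{PR} found them throughout Cicho\'n's diagram, while Mildenberger \cite{Mil} and recently Goto \cite{Got} have used them to separate triples with the same norm. Morphisms to $\fr p$ arose in work of Coskey and Schneider on countable Borel equivalence relations \cite{CS}. The main construction of Coskey, M\'atrai and Stepr\=ans \cite[Section~3]{CMS} shows that $\fr b\BT\fr p$, and we know of no later improvement of it. Their paper also shows, by an argument credited to Raghavan, that $\fr s\not\BT\fr p$. So a provable inequality $\|\bA\|\geq\fr p$ need not come from a Borel morphism.

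In this paper we determine exactly when there is one. A \emph{partial slalom} is a function $S$ on an infinite set of positive integers such that $S(n)\subseteq\omega$ and $|S(n)|\leq n$. It \emph{captures} a function $f$ if $f(n)\in S(n)$ for almost all $n\in\dom S$. Let $\bL_0$ be the triple in which functions are bounded by the partial slaloms that capture them.

\begin{thm}\label{thm:main}
The triple $\bL_0$ is the first term of a sequence of Borel triples $\bL_\alpha$, $\alpha<\omega_1$, with the following properties.
\begin{enumerate}
\item A Borel triple $\bA$ satisfies $\bA\BT\fr p$ if and only if $\bA\BT\bL_\alpha$ for some $\alpha<\omega_1$.
\item $\bL_\alpha\BT\bL_\beta$ if and only if $\alpha\leq\beta$.
\item $\|\bL_\alpha\|=\min\{\fr b,\fr e\}$ for every $\alpha$.
\end{enumerate}
\end{thm}

Each of $\fr b$, $\fr e$ and $\add(\mathcal M)$ has a Borel morphism to $\bL_0$, and therefore to $\fr p$. The cardinal $\min\{\fr b,\fr e\}$ is the Specker--Eda number \cite{BS}, and it is consistently smaller than $\add(\mathcal M)$, hence smaller than $\fr b$ \cite{Bre}. By (a) and (c), it is precisely the least norm of a Borel triple $\bA\BT\fr p$.

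One might hope for a simpler criterion, namely that a single triple could replace the sequence, or that $\bA\BT\fr p$ whenever ZFC proves $\|\bA\|\geq\min\{\fr b,\fr e\}$. We will show that both of these are false.

In the next section we define the triples $\bL_\alpha$ and compute their norms. The third section constructs their morphisms to $\fr p$, and the fourth shows that every Borel morphism to $\fr p$ can be routed through one of them. In the fifth section we prove that the sequence is strictly decreasing. The last section answers two questions from \cite{CMS}: whether $\fr b\BT\fr t$, and whether there is a morphism from $\fr s$ to $\fr p$ with just one of its maps Borel.

\section{A hierarchy of partial slaloms}

All of our filters are proper and live on countable sets. A filter is \emph{free} if it contains the cofinite sets. A set $Y$ is \emph{$\F$-positive} if it meets every member of $\F$, and \emph{null} otherwise. For positive $Y$, we let $\F|Y=\{F\cap Y:F\in\F\}$. The \emph{Kat\v{e}tov order} is defined by $\G\leq_K\cH$ iff there is a map $\rho$ between the underlying sets with $\rho^{-1}(G)\in\cH$ for all $G\in\G$.

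We first recall the iterated Fr\'echet filters; see \cite{Kat,DSR}. A \emph{front} is a set $B\subseteq\omega^{<\omega}$ containing exactly one initial segment of each element of $\omega^\omega$. For $G\subseteq\omega^{<\omega}$, write $G_k=\{s:k^\frown s\in G\}$. If $B\neq\{\emptyset\}$ is a front, then so is each $B_k$. The proper initial segments of members of $B$ form a well-founded tree, so we can define a countable ordinal $\rk B$ and a Borel filter $\N_B$ on $B$ by recursion. If $B=\{\emptyset\}$, then $\rk B=0$ and $\N_B=\{B\}$. Otherwise $\rk B=\sup_k(\rk B_k+1)$, and
\[G\in\N_B\iff G_k\in\N_{B_k}\text{ for almost all }k\;.\]

For a successor ordinal $\alpha=\delta+1$ let $\alpha[k]=\delta$, and for a countable limit $\alpha$ let $\alpha[k]$ increase to $\alpha$. Put $I_0=\{\emptyset\}$ and $I_\alpha=\{k^\frown s:k\in\omega,\ s\in I_{\alpha[k]}\}$. This is a front of rank $\alpha$, and we denote its filter by $\N_\alpha$. Finally, given $h\colon\omega^{<\omega}\to\omega$, call a finite or infinite sequence $s$ \emph{$h$-fast} if $s(j)\geq h(s\rest j)$ for all $j\in\dom s$.

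\begin{lem}\label{lem:front}
Let $B$ be a front.
\begin{enumerate}
\item For every $h$, the $h$-fast members of $B$ form a set in $\N_B$. Conversely, there is a Borel map $G\mapsto h_G$ on $\N_B$ such that $G$ contains all $h_G$-fast members of $B$.
\item If $\rk B\leq\alpha$, then $\N_B\leq_K\N_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are trivial for $B=\{\emptyset\}$, and we argue by induction. The first half of (a) is immediate. For the second, let $h_G(\emptyset)$ be least such that $G_k\in\N_{B_k}$ for all $k\geq h_G(\emptyset)$. Put $h_G(k^\frown s)=h_{G_k}(s)$ for these $k$, and use the value $0$ elsewhere.

For (b), each $\rk B_j$ is at most $\alpha[k]$ for all large $k$. So we can choose $j(k)\to\infty$ with $\rk B_{j(k)}\leq\alpha[k]$ for almost all $k$. For these $k$, let $\rho_k$ witness $\N_{B_{j(k)}}\leq_K\N_{\alpha[k]}$ and set $\rho(k^\frown s)=j(k)^\frown\rho_k(s)$. Define $\rho$ arbitrarily elsewhere.
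\end{proof}

In the triples we need, a bound chooses at level $n$ a \emph{place} $i$, and then offers $n$ guesses for the value of a function at that place.

\begin{defn}
Let $\G$ be a Borel filter on $I$. Let $W$ be the set of all $w=(n,i,S)$ with $n\geq1$, $i\in I$, $S\subseteq\omega$ and $|S|\leq n$. We call $\lev(w)=n$ the \emph{level} of $w$. The triple $\bL(\G)$ is defined as follows.
\begin{itemize}
\item $L_+$ is the set of sequences $f=(f_n)_{n\geq1}$ of partial functions from $I$ to $\omega$ such that each $\dom f_n\in\G$.
\item $L_-$ is the set of infinite $y\subseteq W$ with at most one element of each level.
\item $f\sqsubset y$ iff $y\subseteq^*W_f$, where
\[W_f=\{(n,i,S)\in W:i\in\dom f_n\text{ and }f_n(i)\in S\}\;.\]
\end{itemize}
We let $\bL_\alpha=\bL(\N_\alpha)$.
\end{defn}

We identify $f$ with its graph, and hence with a point $\chi_f\in2^\omega$. This makes $\bL(\G)$ a Borel triple. Since $I_0$ is a single point, the two definitions of $\bL_0$ agree. By choosing a place which lies in $n$ given domains, we see that
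\begin{equation}\label{eq:linked}
\text{any $n$ of the sets $W_f$ have a common element of level $n$.}
\end{equation}
Hence the sets $W_f$ and the sets $\{w:\lev(w)\geq r\}$ together generate a free filter on $W$, which we call $\hG$.

We also need an auxiliary Borel triple $\bU$. An element of $U_+$ is a sequence $(h_n,g_n)_{n\geq1}$, where $h_n\colon\omega^{<\omega}\to\omega$ and $g_n$ is a partial function from $\omega^{<\omega}$ to $\omega$. For $x\in\omega^\omega$, let $g_n^*(x)$ be the value of $g_n$ at the shortest initial segment of $x$ in its domain, or $0$ if there is none. An element of $U_-$ consists of points $x_n\in\omega^\omega$, $n\geq1$, and a partial slalom $S$. It bounds $(h_n,g_n)_{n\geq 1}$ iff for almost all $n\in\dom S$, the point $x_n$ is $h_n$-fast and $g_n^*(x_n)\in S(n)$.

We now give the easy Borel morphisms. The first three are versions of standard arguments about slaloms; compare \cite{BJ,Bla94,BS}. Finite objects are coded by integers throughout, and we take $\max\emptyset=0$.

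\boxhead{$\fr b\rightarrow\bL_0$} Let $\psi(f)(n)=\max_{k\leq n}f(k)$. Let $\phi(S)(k)=\max S(n)$, where $n$ is the least element of $\dom S$ with $n\geq k$.

\boxhead{$\fr e\rightarrow\bL_0$} Partition $\omega$ into consecutive intervals $J_n$ of length $n$, and let $\psi(f)(n)$ code $f\rest J_n$. The set $S(n)$ codes at most $n$ functions on $J_n$, and at most $n-1$ points occur as the first difference of two of them. At any other point $k_n\in J_n$, the value of each of these functions is determined by its earlier values. This gives a predictor on $\{k_n:n\in\dom S\}$ which predicts $f$ whenever $S$ captures $\psi(f)$.

\boxhead{$\add(\mathcal M)\rightarrow\bL_0$} We code meager sets by increasing sequences $(C_n)$ of closed nowhere dense subsets of $2^\omega$, and $\sqsubset$ is inclusion of the unions. (Only the maps need to be Borel here.) Since $C_n$ is closed nowhere dense, there is a list of $n$ binary functions, on consecutive finite intervals starting at $n$, none of which extends to a member of $C_n$. Let $\psi((C_n))$ take as its $n$th value the least code of such a list.

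Given $S(n)$, consider the lists of this shape which it codes. At step $j$, choose among the unused lists one whose $j$th interval ends first, and take its $j$th function. The chosen functions have disjoint domains, so their union is a finite partial function $u_n$ on $[n,\infty)$. Let $\phi(S)$ be the sequence of closed nowhere dense sets
\[C'_k=\{x\in2^\omega:u_n\not\subseteq x\text{ for all }n\in\dom S\text{ with }n\geq k\}\;.\]
If $S$ captures $\psi((C_n))$, then for almost all $n\in\dom S$ no member of $C_n$ extends $u_n$. Thus each $C_m$ is contained in some $C'_k$.

\boxhead{$\bL_\alpha\rightarrow\bL_\beta$ for $\alpha\leq\beta$} By Lemma~\ref{lem:front}(b), some $\rho$ witnesses $\N_\alpha\leq_K\N_\beta$. Let $\psi(f)=(f_n\circ\rho)_{n\geq1}$, and let $\phi(y)$ be the image of $y$ under $(n,i,S)\mapsto(n,\rho(i),S)$. The latter map also witnesses $\hN_\alpha\leq_K\hN_\beta$.

\boxhead{$\bL_\alpha\rightarrow\bU$} Let $\psi(f)=(h_{\dom f_n},f_n)_{n\geq1}$, using Lemma~\ref{lem:front}(a). Given $(x_n)$ and $S$, let $i_n$ be the initial segment of $x_n$ in $I_\alpha$, and let $\phi$ return $\{(n,i_n,S(n)):n\in\dom S\}$. If $x_n$ is $h_{\dom f_n}$-fast, then $i_n\in\dom f_n$ and $f_n^*(x_n)=f_n(i_n)$, as required.

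\medskip
We can now prove Theorem~\ref{thm:main}(c). The value of $\|\bL_0\|$ is known (see \cite{BS,Bla10}), but we include the short argument.

\begin{prop}\label{prop:norm}
For all $\alpha$, we have $\|\bL_\alpha\|=\|\bU\|=\min\{\fr b,\fr e\}$.
\end{prop}

\begin{proof}
The morphisms above give $\min\{\fr b,\fr e\}\geq\|\bL_0\|\geq\|\bL_\alpha\|\geq\|\bU\|$. So let $\kappa<\min\{\fr b,\fr e\}$; we must bound $\kappa$ many elements of $U_+$.

First, any $\kappa$ many functions are captured by one partial slalom. After finite changes we may suppose that they all lie everywhere below some $d\in\omega^\omega$. Choose $0<m_0<m_1<\cdots$ with $m_k\geq\prod_{j\leq m_{k-1}}(d(j)+1)$ for $k\geq1$, and let $\tilde f(k)$ code $f\rest(m_k+1)$. Take a predictor $(D,(\pi_k))$ for all the $\tilde f$. There are at most $m_k$ possibilities for $\tilde f\rest k$, and through $\pi_k$ each one gives a guess for $f(m_k)$. For $k\in D$, let $S(m_k)$ be the set of these guesses. Then $S$ is as desired.

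Now consider $\kappa$ many elements $(h_n,g_n)_{n\geq1}$ of $U_+$. As $\kappa<\fr b$, there is $H$ such that each of them satisfies $h_n(s)\leq H(n,s)$ for almost all pairs $(n,s)$. Let $x_n$ be $H(n,\cdot)$-fast, and let $S$ capture all the functions $n\mapsto g_n^*(x_n)$. Then $(x_n)$ and $S$ form a common bound.
\end{proof}

\section{A Borel morphism from $\bL_\alpha$ to $\fr p$}

The sets $W_f$ form a centered family, but a pseudo-intersection of some of them may be confined to a single level. We deal with this using the device of \cite[Section~3]{CMS}, where each point carries a short list of initial segments. A similar trick appears in the work of Gerlits and Nagy on $\gamma$-sets \cite{GN}.

\begin{thm}\label{thm:Lp}
For every Borel filter $\G$, there is a morphism from $\bL(\G)$ to $\fr p$ with $\psi$ continuous and $\phi$ Borel.
\end{thm}

\begin{proof}
We will arrange that every infinite set either meets infinitely many levels or is almost contained in only finitely many of the sets $\psi(f)$. A bound can be read off in both cases.

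Fix an injection $\#\colon W\to\omega$. In place of $\omega$ we use the countably infinite set
\[\Omega=\{(w,l,F):w\in W,\ \#w\leq l<\omega,\ F\subseteq2^l,\ |F|\leq\lev(w)\}\;.\]
The level of $(w,l,F)$ is the level of $w$. Define
\[\psi(f)=\{(w,l,F)\in\Omega:w\in W_f\text{ and }\chi_f\rest l\in F\}\;.\]
This map is continuous. Given $f^1,\ldots,f^k$ and $n\geq k$, use \eqref{eq:linked} to find $w$ of level $n$ in every $W_{f^j}$. Taking $l=\#w$ and $F=\{\chi_{f^j}\rest l:1\leq j\leq k\}$, we obtain an element of level $n$ in every $\psi(f^j)$. So the range of $\psi$ is centered.

Now let $X\subseteq\Omega$ be infinite. Suppose first that $X$ meets infinitely many levels. For each such level take the first element of $X$ on it, in a fixed enumeration of $\Omega$, and let $\phi(X)$ be the set of their first coordinates. Clearly $X\subseteq^*\psi(f)$ implies $\phi(X)\subseteq^*W_f$.

Suppose instead that $X$ has a largest level $N$.

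\begin{claim}
The set $C_X=\{f\in L_+:X\subseteq^*\psi(f)\}$ has at most $N$ elements.
\end{claim}

\begin{proof}[Proof of claim]
Only finitely many elements of $\Omega$ have a given second coordinate $l$. So if $C_X$ had $N+1$ elements, some $(w,l,F)\in X$ would lie in all of their images, with $l$ large enough that the sequences $\chi_f\rest l$ are distinct. This contradicts $|F|\leq N$.
\end{proof}

By \eqref{eq:linked}, for each $n\geq N$ there is an element of level $n$ which lies in $W_f$ for all $f\in C_X$. Let $w_n$ be the first one, and put $\phi(X)=\{w_n:n\geq N\}$. This bounds every member of $C_X$.

The division into cases is Borel, and so is $\phi$ in the first case. In the second case, the relation $f\in C_X$ is Borel with finite sections. By the Lusin--Novikov theorem \cite[18.10]{Kec}, for each $w$ the condition ``$w\notin W_f$ for some $f\in C_X$'' is Borel in $X$. Hence $\phi$ is Borel.
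\end{proof}

\begin{cor}
Each of $\bL_0$, $\fr b$, $\fr e$ and $\add(\mathcal M)$ is $\BT\fr p$.\qed
\end{cor}

\section{Every Borel morphism to $\fr p$}

For the converse we must turn a bound for $\bL_\alpha$ into a pseudo-intersection. By compactness, a common point of $n$ sets from an analytic centered family can be found from finitely much information about their codes. How much is needed depends on the size of the codes, and the ordinal $\alpha$ will measure this dependence.

\begin{thm}\label{thm:univ}
Let $\pi\colon\omega^\omega\to[\omega]^\omega$ be continuous with centered range. Then there is $\alpha<\omega_1$ such that, for the triple $\bL_\alpha$, there exist a map $\theta\colon W\to\omega$ and a Borel map $x\mapsto f^x$ from $\omega^\omega$ to $L_+$ satisfying:
\begin{enumerate}
\item $\theta(w)\geq\lev(w)$ for all $w$, and
\item $\theta(W_{f^x})\subseteq\pi(x)$ for all $x$.
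\end{enumerate}
\end{thm}

\begin{proof}
For $t\in\omega^{<\omega}$, let $\pi^*(t)=\bigcap\{\pi(x):x\supseteq t\}$. By continuity, $\pi(x)$ is the increasing union of the sets $\pi^*(x\rest l)$. Write $t\leq s$ if $t$ and $s$ have the same length and $t(j)\leq s(j)$ for all $j$. Say that $s\in\omega^{<\omega}$ is \emph{$n$-good} if for all $t_1,\ldots,t_n\leq s$, the set $\pi^*(t_1)\cap\cdots\cap\pi^*(t_n)$ has an element $\geq n$.

\begin{claim}
For each $n\geq1$, every $d\in\omega^\omega$ has an $n$-good initial segment.
\end{claim}

\begin{proof}[Proof of claim]
Let $K=\{x:x\leq d\}$. Let $O_l$ be the set of $(x_1,\ldots,x_n)\in K^n$ such that $\bigcap_j\pi^*(x_j\rest l)$ has an element $\geq n$. These sets are open and increasing, and they cover $K^n$ because the range of $\pi$ is centered. By compactness some $O_l$ equals $K^n$, and then $d\rest l$ is $n$-good.
\end{proof}

Thus the minimal $n$-good sequences form a front $B^n$. Let $\alpha=\sup_n\rk B^n$. By Lemma~\ref{lem:front}(b), there are maps $\rho_n\colon I_\alpha\to B^n$ witnessing $\N_{B^n}\leq_K\N_\alpha$.

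Given $x$, $n$ and $i\in I_\alpha$, write $s=\rho_n(i)$. If $x\rest|s|\leq s$, let $f^x_n(i)$ be the code of $x\rest|s|$; otherwise leave it undefined. The condition on $s$ says that it is $h$-fast, where $h(t)=x(|t|)$. So $\dom f^x_n\in\N_\alpha$ by Lemma~\ref{lem:front}(a). The map $x\mapsto f^x$ is clearly Borel.

For $w=(n,i,S)$, let $\theta(w)$ be the least $k\geq n$ which lies in $\pi^*(t)$ for every $t\leq\rho_n(i)$ whose code is in $S$. There is such a $k$ because $\rho_n(i)$ is $n$-good and $|S|\leq n$. If $w\in W_{f^x}$, then one of these $t$ is an initial segment of $x$, and so $\theta(w)\in\pi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\bA\BT\bL_\alpha$, then $\bA\BT\fr p$ by Theorem~\ref{thm:Lp}. Conversely, let $(\phi,\psi)$ be a Borel morphism from $\bA$ to $\fr p$. The graph of $\psi$ is Borel, so it is the image of a closed set $C\subseteq\omega^\omega$ under a continuous bijection $e$, and $e^{-1}$ is Borel \cite[13.7, 15.2]{Kec}. Let $r$ be a retraction of $\omega^\omega$ onto $C$, and let $\pi(x)$ be the second coordinate of $e(r(x))$. Then $\pi$ is continuous and has the same range as $\psi$. Moreover $x_a=e^{-1}(a,\psi(a))$ is a Borel function of $a$, and $\pi(x_a)=\psi(a)$.

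Apply Theorem~\ref{thm:univ} to $\pi$. For $y\in L_-$, the set $\theta(y)$ is infinite by clause (a) of that theorem. By clause (b),
\[f^{x_a}\sqsubset y\implies\theta(y)\subseteq^*\psi(a)\implies a\sqsubset\phi(\theta(y))\;.\]
So $y\mapsto\phi(\theta(y))$ and $a\mapsto f^{x_a}$ form a Borel morphism from $\bA$ to $\bL_\alpha$.
\end{proof}

The same theorem computes the analytic version of $\fr p$, which is the minimum of $\operatorname{cov}^*(\mathcal I)$ over all tall analytic ideals $\mathcal I$.

\begin{cor}
The least size of a family which is contained in an analytic free filter and has no pseudo-intersection is $\min\{\fr b,\fr e\}$.
\end{cor}

\begin{proof}
Write an analytic free filter as the range of a continuous $\pi$. By Theorem~\ref{thm:univ} and Proposition~\ref{prop:norm}, fewer than $\min\{\fr b,\fr e\}$ of its members always have a pseudo-intersection of the form $\theta(y)$. Conversely, let $\psi$ be the map of Theorem~\ref{thm:Lp} for $\bL_0$. Its range and the cofinite sets generate an analytic free filter. The image under $\psi$ of an unbounded family of size $\|\bL_0\|$ has no pseudo-intersection.
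\end{proof}

\section{The hierarchy does not collapse}

To finish the proof of Theorem~\ref{thm:main}, we show that a morphism from $\bL_\beta$ to $\bL_\alpha$ yields a Kat\v{e}tov reduction of $\hN_\beta$ to a restriction of $\hN_\alpha$. We then rule this out for $\alpha<\beta$ by comparing Borel classes.

For the first step we use the Laver forcing $\mathbb L(\F)$, where $\F$ is a free filter on a set $J$. Its conditions are the trees $T\subseteq J^{<\omega}$ with a stem such that $\{j:t^\frown j\in T\}\in\F$ for each $t\in T$ extending the stem. Finitely many conditions with the same stem have a common extension with that stem. The generic branch eventually lies in each ground model member of $\F$.

Say that $s\in J^{<\omega}$ \emph{favors} a statement if no condition with stem $s$ forces its negation. If $s^\frown j$ favors a statement for an $\F$-positive set of $j$, then so does $s$, since every condition with stem $s$ contains one of these nodes. This method of analyzing names goes back to Baumgartner and Dordal \cite{BD}; see \cite{HM} for other Kat\v{e}tov criteria concerning $\mathbb L(\F)$.

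\begin{thm}\label{thm:laver}
Let $\G$ be a Borel filter. Suppose that $\mathbb L(\F)$ forces that some $\dot y$ bounds all ground model elements of $L_+$ in the triple $\bL(\G)$. Then $\hG\leq_K\F|Y$ for some $\F$-positive set $Y$.
\end{thm}

\begin{proof}
Suppose there is no such $Y$. We will extract countably many requirements from $\dot y$, and then meet them all with a single $f$ which $\dot y$ cannot bound.

Let $\dot w_k=(\dot n_k,\dot i_k,\dot S_k)$ name the $k$th element of $\dot y$ in order of level, so that $\dot n_k\geq k$ is forced. Call $s$ \emph{$k$-settled} if it favors $(\dot n_k,\dot i_k)=(n,i)$ for some pair $(n,i)$. In that case fix such a pair, and let $S$ be the set of all $v$ such that some condition with stem $s$ forces
\[(\dot n_k,\dot i_k)=(n,i)\implies v\in\dot S_k\;.\]
Then $|S|\leq n$. Indeed, the conditions for $n+1$ values of $v$ would have a common extension forcing $(\dot n_k,\dot i_k)=(n,i)$, and it would force $|\dot S_k|>n$. Put $w(s,k)=(n,i,S)$. For every $f\in L_+$ we have
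\begin{equation}\label{eq:favor}
w(s,k)\notin W_f\implies s\text{ favors }\dot w_k\notin W_f\;.
\end{equation}
This is clear if $i\notin\dom f_n$. Otherwise it follows from the definition of $S$, applied to $v=f_n(i)$.

Call $s$ \emph{$k$-critical} if it is not $k$-settled, but the set
\[Y(s,k)=\{j:s^\frown j\text{ is $k$-settled}\}\]
is $\F$-positive.

\begin{claim}\label{cl:crit}
If the stem of a condition $T$ is not $k$-settled, then some node of $T$ extending the stem is $k$-critical.
\end{claim}

\begin{proof}[Proof of claim]
If not, we may remove from $T$ all $k$-settled nodes above the stem, together with their extensions, and what remains is a condition. Extend it to decide $(\dot n_k,\dot i_k)$. The stem of the extension favors the decided value, so it is $k$-settled, a contradiction.
\end{proof}

By a \emph{test} we mean a filter $\cH$ together with a map $\tau$ from its underlying set to $W$, of one of the following two kinds.
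\begin{itemize}
\item For $k$-critical $s$, take $\cH=\F|Y(s,k)$ and $\tau(j)=w(s^\frown j,k)$.
\item If $s$ is $k$-settled for almost all $k$, take the filter of cofinite subsets of the set of such $k$, and $\tau(k)=w(s,k)$.
\end{itemize}
There are countably many tests. Writing $\tau(j)=(n_j,i_j,S_j)$, each test has two properties:
\begin{itemize}
\item[(i)] for every $(n,i)$, the set $\{j:(n_j,i_j)=(n,i)\}$ is $\cH$-null;
\item[(ii)] $\hG\not\leq_K\cH$.
\end{itemize}
For the first kind, (i) holds because $s$ is not $k$-settled, and (ii) is our assumption. For the second kind, (i) holds because $w(s,k)$ has level at least $k$, and (ii) holds because $\cH\leq_K\F$.

\begin{claim}\label{cl:diag}
There is $f\in L_+$ such that for every test $(\cH,\tau)$, the set $\{j:\tau(j)\notin W_f\}$ is $\cH$-positive.
\end{claim}

\begin{proof}[Proof of claim]
List the tests as $(\cH_m,\tau_m)$, $m\in\omega$, and fix an injection $\#\colon I\to\omega$. Let $p_m(v)$ be the exponent of the $m$th prime in $v+1$. Any finitely many of the values $p_m(v)$ can be prescribed by a choice of $v$.

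Fix $m$ and write $\tau_m(j)=(n_j,i_j,S_j)$. We find $f^m\in L_+$ and an $\cH_m$-positive set $P_m$ such that
\begin{equation}\label{eq:miss}
(n_j,i_j,p_m(S_j))\notin W_{f^m}\qquad\text{for all }j\in P_m\;.
\end{equation}

\emph{Case 1: some set $\{j:n_j=n\}$ is positive.} For $j$ in this set, $p_m(S_j)$ omits one of $0,\ldots,n$. So a single value $v$ is omitted on a positive subset $P_m$. Let every term of $f^m$ be the total function with constant value $v$. By (i) we may also suppose that $\#i_j\geq m$ for all $j\in P_m$.

\emph{Case 2: otherwise.} Then $\{j:n_j\geq r\}\in\cH_m$ for all $r$. By (ii), some generator of $\hG$ has its preimage under $j\mapsto(n_j,i_j,p_m(S_j))$ outside $\cH_m$. This generator must be of the form $W_{f^m}$, which gives \eqref{eq:miss}. We may also suppose that $n_j\geq m$ for all $j\in P_m$.

Now let $\dom f_n=\bigcap_{m\leq n}\dom f^m_n$. For $i$ in this set, choose $f_n(i)$ so that $p_m(f_n(i))=f^m_n(i)$ whenever $m\leq\max\{n,\#i\}$ and $i\in\dom f^m_n$.

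Suppose that $j\in P_m$ and $\tau_m(j)\in W_f$. In both cases we have $i_j\in\dom f^m_{n_j}$ and $m\leq\max\{n_j,\#i_j\}$. Therefore $f^m_{n_j}(i_j)=p_m(f_{n_j}(i_j))\in p_m(S_j)$, contrary to \eqref{eq:miss}.
\end{proof}

Take $f$ as in Claim~\ref{cl:diag}. There are $k_0$ and a condition $T$, with stem $s$, which forces $\dot w_k\in W_f$ for all $k\geq k_0$. If $s$ is $k$-settled for all $k\geq k_0$, then a test of the second kind gives $k\geq k_0$ with $w(s,k)\notin W_f$. This contradicts \eqref{eq:favor}.

Otherwise, Claim~\ref{cl:crit} gives $k\geq k_0$ and a $k$-critical $t\in T$ extending $s$. The corresponding test gives an $\F$-positive set of $j$ with $w(t^\frown j,k)\notin W_f$. For one of these $j$ we have $t^\frown j\in T$, which again contradicts \eqref{eq:favor}.
\end{proof}

For the second step we need a description of the positive sets. Given $Y\subseteq W$, say that $(n,i)$ is \emph{$r$-rich} if every subset of $\omega$ of size at most $r$ is contained in some $S$ with $(n,i,S)\in Y$.

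\begin{lem}\label{lem:rich}
A set $Y$ is $\hG$-positive iff for every $r\geq1$ there are infinitely many $n$ such that $\{i:(n,i)\text{ is $r$-rich}\}$ is $\G$-positive. In particular, $\hG$ is Borel.
\end{lem}

\begin{proof}
If the condition holds, then $Y$ meets any intersection of $r$ sets $W_f$ at arbitrarily high levels. Suppose that it fails for $r$. Then for all large $n$ and all $i$ in some member of $\G$, we can choose values $f^1_n(i),\ldots,f^r_n(i)$ which do not lie together in any $S$ with $(n,i,S)\in Y$. Fill in the finitely many remaining $n$ arbitrarily. Then $Y\cap W_{f^1}\cap\cdots\cap W_{f^r}$ meets only finitely many levels, so $Y$ is null.
\end{proof}

Say that $E\subseteq2^\omega$ is the \emph{$\cH$-limit} of sets $C_j$ if for every $x\in2^\omega$, we have $\{j:x\in C_j\Leftrightarrow x\in E\}\in\cH$. Let $\Lambda(\cH)$ be the class of $\cH$-limits of clopen sets. Clearly $\G\leq_K\cH$ implies $\Lambda(\G)\subseteq\Lambda(\cH)$. For iterated Fr\'echet filters, bounds like the following are due to Kat\v{e}tov \cite{Kat} and to Debs and Saint Raymond \cite{DSR}; see also \cite{DM}. We adapt their method to $\hN_\alpha$ and its restrictions.

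\begin{prop}\label{prop:class}
Let $\alpha<\omega_1$.
\begin{enumerate}
\item $\bD_{1+\alpha+2}\subseteq\Lambda(\hN_\alpha)$.
\item $\Lambda(\hN_\alpha|Y)\subseteq\bS_{1+\alpha+2}$ for every positive $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), we use the following classical fact \cite[22.17]{Kec}. For $\xi\geq1$, each $\bD_{\xi+1}$ subset of $2^\omega$ is the pointwise limit of a sequence of $\bD_\xi$ sets, and if $\xi$ is a limit ordinal, these may be taken from $\bigcup_{\eta<\xi}\bD_\eta$.

For $\alpha>0$, it follows that every $\bD_{1+\alpha+1}$ set is the limit of a sequence whose $k$th term is $\bD_{1+\alpha[k]+1}$. (For limit $\alpha$, repeat terms as needed.) So by induction on $\alpha$, every $\bD_{1+\alpha+1}$ set is an $\N_\alpha$-limit of $\bD_2$ sets.

Now let $E$ be $\bD_{1+\alpha+2}$. Write $E=\lim_nE_n$ with $E_n\in\bD_{1+\alpha+1}$. Write $E_n$ as the $\N_\alpha$-limit of $\bD_2$ sets $E_{n,i}$, and $E_{n,i}=\lim_vE_{n,i,v}$ with $E_{n,i,v}$ clopen. Put $C_{(n,i,S)}=E_{n,i,\max S}$. Given $x$, let $\dom f_n$ be the set of $i$ such that $E_{n,i}$ and $E_n$ agree at $x$. Choose $f_n(i)$ so that $E_{n,i,v}$ and $E_{n,i}$ agree at $x$ for all $v\geq f_n(i)$. Then $C_w$ and $E$ agree at $x$ for every $w\in W_f$ of sufficiently high level. This proves (a).

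For (b), we begin with a separation property.

\begin{claim}\label{cl:sep}
Let $P$ be $\N_\alpha$-positive, and for $i\in P$ let $Z^0_i$ and $Z^1_i$ be disjoint $\bS_2$ sets. Say that $x$ has \emph{type $\epsilon$} if $\{i\in P:x\in Z^\epsilon_i\}\in\N_\alpha|P$. Then some $\bP_{1+\alpha+1}$ set contains all points of type $1$ and no point of type $0$.
\end{claim}

\begin{proof}[Proof of claim]
By exchanging $0$ and $1$ and taking complements, it is enough to find such a set in $\bS_{1+\alpha+1}$. For $\alpha=0$, take $Z^1_\emptyset$. For $\alpha>0$, the set $K$ of $k$ such that $P_k$ is $\N_{\alpha[k]}$-positive is infinite. For $k\in K$, the inductive hypothesis gives a set $Z_k\in\bP_{1+\alpha[k]+1}\subseteq\bP_{1+\alpha}$ for the pairs $(Z^0_{k^\frown s},Z^1_{k^\frown s})$, $s\in P_k$. A point of type $\epsilon$ has type $\epsilon$ with respect to almost every $k\in K$. So the set of points lying in $Z_k$ for almost all $k\in K$ is as required.
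\end{proof}

Let $E$ be the $\hN_\alpha|Y$-limit of clopen sets $C_w$. Put $C^1_w=C_w$, and let $C^0_w$ be its complement. By Lemma~\ref{lem:rich}, there are $n_1<n_2<\cdots$ such that each set
\[P^r=\{i:(n_r,i)\text{ is $2r$-rich}\}\]
is $\N_\alpha$-positive. For $i\in P^r$ and $\epsilon\in\{0,1\}$, let
\[Z^\epsilon_{r,i}=\bigcup_{u\subseteq\omega,\ |u|\leq r}\ \bigcap\{C^\epsilon_{(n_r,i,S)}:(n_r,i,S)\in Y,\ u\subseteq S\}\;.\]
These sets are $\bS_2$. By $2r$-richness, $Z^0_{r,i}$ and $Z^1_{r,i}$ are disjoint. For each $r$, let $Z^{(r)}\in\bP_{1+\alpha+1}$ be the set given by Claim~\ref{cl:sep}.

Fix $x$, and let $\epsilon=1$ if $x\in E$ and $\epsilon=0$ otherwise. There are $f^1,\ldots,f^q$ such that $x\in C^\epsilon_w$ for all $w\in Y\cap W_{f^1}\cap\cdots\cap W_{f^q}$ of sufficiently high level. Let $r$ be large, and let $i\in P^r$ lie in the domain of every $f^j_{n_r}$. Then $u=\{f^1_{n_r}(i),\ldots,f^q_{n_r}(i)\}$ witnesses that $x\in Z^\epsilon_{r,i}$. So $x$ has type $\epsilon$ for almost all $r$. Hence $E$ is the set of points which lie in almost all $Z^{(r)}$, and this set is $\bS_{1+\alpha+2}$.
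\end{proof}

If $\alpha<\beta$, then $\bD_{1+\beta+2}$ contains $\bP_{1+\alpha+2}$, and so it is not contained in $\bS_{1+\alpha+2}$. Proposition~\ref{prop:class} therefore gives
\begin{equation}\label{eq:strict}
\hN_\beta\not\leq_K\hN_\alpha|Y\qquad\text{whenever $\alpha<\beta$ and $Y$ is positive.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
One direction was proved in Section~2. For the other, let $\alpha<\beta$ and suppose that $(\phi,\psi)$ is a morphism from $\bL_\beta$ to $\bL_\alpha$. We will use only that $\phi$ is Borel.

Force with $\mathbb L(\hN_\alpha)$. The levels along the generic branch tend to infinity, and the branch eventually lies in each ground model set $W_f$. Keeping one point from each level that it visits, we obtain a $y$ which bounds all ground model elements for $\bL_\alpha$. For each ground model $f$, the statement
\[(\forall z)\ \ \psi(f)\sqsubset z\implies f\sqsubset\phi(z)\]
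is $\mathbf\Pi^1_1$, so it remains true in the extension. Thus $\phi(y)$ bounds all ground model elements for $\bL_\beta$. By Theorem~\ref{thm:laver}, we have $\hN_\beta\leq_K\hN_\alpha|Y$ for some positive $Y$. This contradicts \eqref{eq:strict}.
\end{proof}

We can now dispose of the two simpler criteria mentioned in the introduction.

\begin{cor}
\begin{enumerate}
\item Among the Borel triples $\bA\BT\fr p$, there is no $\BT$-minimal element and no countable coinitial family.
\item The Borel triple $\bU$ has norm $\min\{\fr b,\fr e\}$, but $\bU\not\BT\fr p$.
\end{enumerate}
\end{cor}

\begin{proof}
Countably many such triples all lie above a single $\bL_\alpha$. Then $\bL_{\alpha+1}\BT\fr p$, and $\bL_{\alpha+1}$ lies strictly below each of them. This gives (a). For (b), the norm was computed in Proposition~\ref{prop:norm}. If $\bU\BT\fr p$, then $\bL_{\alpha+1}\BT\bU\BT\bL_\alpha$ for some $\alpha$, which is impossible.
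\end{proof}

Sakai \cite{Sak} showed that the Kat\v{e}tov order on Borel ideals is countably directed. Our arguments determine its cofinal type, which is $\omega_1$.

\begin{cor}
The Borel filters $\hN_\alpha$, $\alpha<\omega_1$, form a strictly increasing chain which is cofinal in the Kat\v{e}tov order on analytic free filters.
\end{cor}

\begin{proof}
They are Borel by Lemma~\ref{lem:rich}, and increasing by Section~2. The chain is strict by \eqref{eq:strict}. If an analytic free filter is the range of $\pi$, then the map $\theta$ of Theorem~\ref{thm:univ} reduces it to some $\hN_\alpha$.
\end{proof}

\section{Towers and splitting}

We close with two questions from \cite[Section~2]{CMS}.

\boxhead{$\fr b\rightarrow\fr t$} A morphism to the tower number $\fr t$ is a morphism to $\fr p$ in which the range of $\psi$ is linearly ordered by $\subseteq^*$. The first question asks whether $\fr b\BT\fr p$ can be strengthened to $\fr b\BT\fr t$. It cannot, and the reason applies to every nontrivial Borel triple.

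\begin{prop}
If there is a morphism from a Borel triple $\bA$ to $\fr t$ with $\psi$ Borel, then a single element of $A_-$ bounds all of $A_+$. In particular, $\fr b\not\BT\fr t$.
\end{prop}

\begin{proof}
Let $a\preceq a'$ iff $\psi(a')\subseteq^*\psi(a)$. This is a Borel linear quasi-order on $A_+$. By a theorem of Harrington and Shelah (see \cite{HMS}), such an order has no strictly increasing $\omega_1$-sequence, so it has a countable cofinal subset. The image of this subset under $\psi$ is a countable chain, and so it has a pseudo-intersection $X$. Then $X\subseteq^*\psi(a)$ for all $a$, and $\phi(X)$ bounds $A_+$.
\end{proof}

\boxhead{$\fr s\rightarrow\fr p$} The triple for the splitting number has $A_+=2^\omega$ and $A_-=[\omega]^\omega$, with $c\sqsubset X$ iff $c$ is almost constant on $X$. The second question asks whether there is a morphism from $\fr s$ to $\fr p$ with just one map Borel. The answer depends on which map is meant.

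\begin{prop}
There is a morphism from $\fr s$ to $\fr p$ in which $\phi$ is the identity. There is none in which $\psi$ is Baire measurable.
\end{prop}

\begin{proof}
For the first statement, fix a free ultrafilter, and let $\psi(c)$ be whichever of $c^{-1}(0)$ and $c^{-1}(1)$ belongs to it.

For the second, suppose that $(\phi,\psi)$ is a morphism and that $\psi$ is continuous on $G=\bigcap_kO_k$, where the $O_k$ are dense open. Choose $z\in2^\omega$ such that all finite modifications of $z$ and of $1-z$ lie in $G$. We construct $0=l_0<l_1<\cdots$ and $x_0<x_1<\cdots$ by recursion.

Given $l_k$, let $F_k$ be the finite set of those $c$ which agree with $z$ or with $1-z$ on $[l_k,\infty)$. Since the range of $\psi$ is centered, we can choose $x_k$ larger than its predecessors in $\bigcap_{c\in F_k}\psi(c)$. Then choose $l_{k+1}$ so large that, whenever $c'$ agrees below $l_{k+1}$ with a member of $F_k$, we have $c'\in O_k$, and also $x_k\in\psi(c')$ provided that $c'\in G$.

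Let $K$ be the set of $c$ which agree with $z$ or with $1-z$ on each interval $[l_k,l_{k+1})$. Then $K\subseteq G$, and $X=\{x_k:k\in\omega\}$ is contained in $\psi(c)$ for all $c\in K$. So every member of $K$ is almost constant on $\phi(X)$. But $\phi(X)$ meets infinitely many of the intervals, and we may choose between $z$ and $1-z$ on each interval independently. Hence some member of $K$ splits $\phi(X)$, a contradiction.
\end{proof}

\end{document}
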